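# Optimal list decoding of derivative codes in small characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract**

An order-$m$ derivative code, or univariate multiplicity code, encodes a polynomial of degree $<k$ by its value and first $m-1$ derivatives at $n$ points. In characteristic $p>k$, Guruswami and Wang confined the messages within $\frac{s}{s+1}\bigl(n-\frac{k}{m-s+1}\bigr)$ errors of a received word to an affine space of dimension $s-1$. Chen and Zhang later showed that there are at most $s$ such messages. We determine exactly how large the characteristic must be. For $p\ge m$, the bound $s$ holds for all lengths, degrees and evaluation points if and only if $p\ge (s+1)(m-s+1)/2$. In particular, derivative codes of rate $R$ correct a fraction $1-R-\varepsilon$ of errors with list size $O(1/\varepsilon)$ in a characteristic $O(1/\varepsilon^3)$ that does not grow with the length.

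We also find the list deterministically in time polynomial in $n$, $1/\varepsilon$ and $\log q$, where $q$ is the field size. The time is nearly linear in $n$ when $p>k$ or $p=\mathrm{poly}(1/\varepsilon)$. The algorithm applies to folded Reed-Solomon codes as well, which answers a question of Ashvinkumar, Habib and Srivastava.

## 1 Introduction

Suppose that an adversary may alter a fraction of the $n$ symbols of a codeword, and that the decoder may answer with a short list containing the message. For a code of rate $R$, the error fraction cannot exceed $1-R$. At error fraction $1-R-\varepsilon$, lists of size $\Omega(1/\varepsilon)$ are unavoidable [20]. One would like natural codes that meet these limits over as many fields as possible, with a decoder that remains efficient as $\varepsilon$ shrinks.

### 1.1 Background

Folded Reed-Solomon codes were the first explicit codes to approach the radius $1-R$ [13]. Guruswami and Wang [14], and independently Kopparty [17], showed that derivative codes do so too. The main theorem of [14] assumes characteristic $p>k$. For each $1\le s\le m$, it finds an affine space of dimension at most $s-1$ containing every message within

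$$\frac{s}{s+1}\left(n-\frac{k}{m-s+1}\right) \tag{1}$$

errors of the received word. With $s\approx1/\varepsilon$ and $m\approx1/\varepsilon^2$, this gives radius $1-R-\varepsilon$ and list size $q^{O(1/\varepsilon)}$.

The list size for these two families was reduced to a constant by Kopparty, Ron-Zewi, Saraf and Wootters [18], and further by Tamo [23] and Srivastava [21]. Chen and Zhang [7] then proved the bound $s$ at radius (1), which has the optimal order.

On the algorithmic side, Goyal, Harsha, Kumar and Shankar [11] computed the affine space in nearly linear time. Ashvinkumar, Habib and Srivastava [3] gave two ways to extract the list from it. One is randomized and takes time $\mathrm{poly}(1/\varepsilon)\,\tilde O(n)$. The other is deterministic and takes time $(1/\varepsilon)^{O(2^{1/\varepsilon})}\tilde O(n)$. They asked for a deterministic algorithm polynomial in both $n$ and $1/\varepsilon$.

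For derivative codes, all of these results need a characteristic that grows linearly with $k$. The weakest assumption we know of is in [18], which allows $k<mp$ when the evaluation set is all of $\mathbb F_p$. Some restriction is necessary. Reed-Solomon codes in small characteristic can have large lists [4, 2], and these carry over to derivative codes (see the discussion in [24]). The recent capacity results for Reed-Solomon codes on arbitrary evaluation sets [6, 16] also use large characteristic. Their lists have polynomial size, and constant size is impossible there [2].

### 1.2 This work

Our main result (Theorem 12) replaces the hypothesis $p>k$ by

$$p\ \ge\ \tfrac12(s+1)(m-s+1),$$

which involves neither $k$ nor $n$. We keep the radius (1) and the list size $s$, and the evaluation points are arbitrary. Proposition 14 shows that the conclusion fails for every smaller prime $p\ge m$.

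Under either hypothesis we find the list deterministically in time $\mathrm{poly}(n,m,\log q)$. This is new even for $p>k$, where the time is $n\cdot\mathrm{poly}(m,\log q)$. Theorem 16 gives the same running time for folded Reed-Solomon codes.

**Motivation.** Small characteristic obstructs both halves of the earlier arguments. First, the differential equation of [14] can have exponentially many solutions, because polynomials in $X^p$ have derivative zero. Second, the subspace design property [12] that underlies [7] fails. At every evaluation point $a$, the span of $1$ and $X^p$ contains the polynomial $(X-a)^p$, which vanishes there to order at least $m$.

We start from the same differential equation and view its solutions as short vectors $v$ of polynomials in $U=X^p$. We then interpolate linear relations on the tensor powers $v^{\otimes D}$. A determinant argument shows that interpolation can always continue until only $s$ dimensions remain. We can therefore increase $D$ one step at a time without ever handling a large space. Once $D$ is large enough, the relations determine the list.

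The determinant argument extends the Wronskian count of Guruswami and Kopparty [12]. Passing to tensor powers of a space with distinguished subspaces is an idea familiar from the work of Faltings and Wüstholz [9] on Diophantine approximation.

## 2 Derivative codes

Throughout, $\mathbb F=\mathbb F_q$ has characteristic $p$, and $f^{(j)}$ is the $j$th formal derivative of $f$.

**Definition 1.** Let $a_1,\dots,a_n\in\mathbb F$ be distinct, let $m\le k<nm\le q$, and assume $p\ge m$. The code $\mathrm{Der}^{(m)}_q[n,k]$ encodes $f\in\mathbb F[X]$ of degree less than $k$ by the $n$ symbols
$$\bigl(f(a_i),f'(a_i),\dots,f^{(m-1)}(a_i)\bigr)\in\mathbb F^m .$$
Its rate is $R=k/(nm)$.

The assumption $p\ge m$ only excludes coordinates that are identically zero, since $f^{(p)}=0$. By Taylor's formula, the $i$th received symbol corresponds to a polynomial $y_i$ of degree less than $m$, and $f$ *agrees* at position $i$ exactly when $f\equiv y_i \pmod{(X-a_i)^m}$.

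Put $U=X^p$, $\mathbb K=\mathbb F(U)$ and $u_i=a_i^p$. The $u_i$ are distinct, and $U-u_i=(X-a_i)^p$. The elements of $\mathbb F(X)$ with derivative zero are exactly those of $\mathbb K$.

Call a deterministic computation *fast* if it takes time $n\cdot\mathrm{poly}(m,\log q)$ when $p>k$, and time $n\cdot\mathrm{poly}(m,p,\log q)$ when $p\le k$. As $k<nm$, a fast computation always takes time $\mathrm{poly}(n,m,\log q)$. We use standard fast arithmetic, evaluation and linear algebra for polynomials [10], together with two known algorithms.

**Fact 1** ([15]). *Let $e\in\mathbb Z^r$, and consider congruences $\langle w_l,v\rangle\equiv0 \pmod{(T-x_l)^{\sigma_l}}$ on $v\in\mathbb F[T]^r$. With $\mathrm{poly}(r)\,\tilde O(\sum_l\sigma_l)$ field operations, one can deterministically compute solutions $v_1,\dots,v_{r'}$, independent over $\mathbb F(T)$, and integers $e'_c\ge0$ such that:*

- *entry $b$ of $v_c$ has degree at most $e_b-e'_c$;*
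- *the solutions whose $b$th entry has degree at most $e_b$ for every $b$ are exactly the sums $\sum_c g_cv_c$ with $\deg g_c\le e'_c$.*

These are the vectors of nonpositive shifted degree in a shifted reduced basis. Fact 1 also handles linear identities, because under degree bounds an identity is a congruence modulo a high power of $T$.

**Fact 2** ([1, 19] with [5]). *If $0\ne P\in\mathbb F[X,Y]$ has degrees at most $N$ in $X$ and $L$ in $Y$, then all $f\in\mathbb F[X]$ with $P(X,f)=0$ can be found deterministically in time $\tilde O(N)\,\mathrm{poly}(L,p,\log q)$.*

## 3 List decoding derivative codes

Fix $1\le s\le m$ and a received word $y_1,\dots,y_n$. Set
$$\mu=m-s+1,\qquad \theta=\frac{k-1}{\mu},\qquad t=\left\lceil\frac{n+sk/\mu}{s+1}\right\rceil .$$
Let $\mathcal L$ be the set of polynomials of degree less than $k$ that agree in at least $t$ positions. This is the list at radius (1). We may assume $t\le n$, so that
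$$(s+1)t>n+s\theta\qquad\text{and}\qquad \theta<t\le n. \tag{2}$$
Throughout this section we assume
$$p>k\qquad\text{or}\qquad 2p\ge(s+1)\mu. \tag{3}$$

**Observation.** *Suppose $h\ne0$ has degree at most $k-1-p\kappa$ for an integer $\kappa\ge0$, and is divisible by $(X-a_i)^m$ for exactly $z$ positions $i$. Then*
$$z+\tfrac{s+1}{2}\,\kappa\le\theta. \tag{4}$$

Indeed $mz+p\kappa\le k-1$, and $\kappa=0$ if $p>k$.

### 3.1 Interpolation

The first step is that of [14], and it does not need large characteristic.

**Lemma 3.** *There is a fast algorithm that finds $A_0,\dots,A_s\in\mathbb F[X]$ of degree less than $nm$, with $A_1,\dots,A_s$ not all zero, such that every $f\in\mathcal L$ satisfies*
$$A_0+A_1f+A_2f'+\dots+A_sf^{(s-1)}=0. \tag{5}$$

*Proof.* Require $\deg A_0<\mu t$ and $\deg A_l\le\mu t-k$ for $l\ge1$, and impose
$$A_0+\sum_{l=1}^sA_l\,y_i^{(l-1)}\equiv0\pmod{(X-a_i)^\mu}\qquad(1\le i\le n).$$
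By (2) there are $\mu((s+1)t-s\theta)>\mu n$ unknowns, so Fact 1 gives a nonzero solution. If $A_1=\dots=A_s=0$, then $A_0$ has $\mu n$ zeros and vanishes too, which is impossible.

For $f\in\mathcal L$, the left side of (5) has degree less than $\mu t$ and vanishes to order $\mu$ at each of at least $t$ points. Hence it is zero. □

Next we describe the solutions of such an equation in any characteristic.

**Lemma 4.** *Consider an equation $A_0+\sum_{l=1}^{\sigma}A_lf^{(l-1)}=0$ with $A_\sigma\ne0$, $1\le\sigma\le m+1$, and coefficients of degree at most $n\cdot\mathrm{poly}(m)$. A fast algorithm either reports that it has no solution of degree less than $k$, or finds polynomials $f_0,h_1,\dots,h_d$ and integers $e_1,\dots,e_d\ge0$ such that:*

1. *$\deg f_0<k$ and $\deg h_b\le k-1-pe_b$;*
2. *the solutions of degree less than $k$ are exactly the polynomials $f_0+\sum_b g_b(U)h_b$ with $\deg g_b\le e_b$;*
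3. *the vectors $(h_b,h_b',\dots,h_b^{(\sigma-2)})$ are independent over $\mathbb F(X)$, so $d\le\sigma-1$.*

*Proof.* Suppose $p>k$. Then [11] deterministically computes a basis of the affine $\mathbb F$-space of solutions of degree less than $k$, in $\mathrm{poly}(\sigma)\,\tilde O(N+k)$ operations, where $N$ bounds the degrees of the $A_l$. Take all $e_b=0$. The $h_b$ are independent over $\mathbb K$, because $1,X,\dots,X^{p-1}$ are.

Suppose $p\le k$. Write $f=\sum_{j<p}X^jv_j(U)$ with $\deg v_j\le\lfloor(k-1-j)/p\rfloor$, and introduce an unknown $c\in\mathbb F[U]$ with degree bound $0$. Comparing coefficients of $1,X,\dots,X^{p-1}$ turns $cA_0+\sum_l A_lf^{(l-1)}=0$ into $p$ linear identities over $\mathbb F[U]$.

Fact 1 gives $\mathbb K$-independent generators $(c_b,h_b)$ with $\deg_U c_b\le -e_b$ and $\deg h_b\le k-1-pe_b$. So each $c_b$ is a constant, and $e_b=0$ whenever $c_b\ne0$. If all $c_b$ vanish, there is no solution. Otherwise, scale one generator to the form $(1,f_0)$ and subtract constant multiples of it to make the other $c_b$ zero. This gives the first two properties, with the $h_b$ independent over $\mathbb K$.

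For the third property, note that the $h_b$ solve the homogeneous equation. If $\sigma=1$, this forces $d=0$. Otherwise the vectors $w_b=(h_b,\dots,h_b^{(\sigma-2)})$ satisfy $w_b'=Tw_b$ for a single matrix $T$ over $\mathbb F(X)$. Take a shortest relation $\sum_b\gamma_bw_b=0$, normalized so that one coefficient is $1$. Differentiating gives the shorter relation $\sum_b\gamma_b'w_b=0$. Hence all $\gamma_b$ lie in $\mathbb K$, a contradiction. □

Apply Lemma 4 to (5). We may assume that solutions exist. Each $f\in\mathcal L$ is then represented by a vector
$$v_f=(1,g_1,\dots,g_d)\in\mathbb F[U]^{d+1},\qquad d\le s-1 .$$
Define row vectors
$$\lambda_0=(1,0,\dots,0),\qquad \lambda_l=\bigl(f_0^{(l-1)},h_1^{(l-1)},\dots,h_d^{(l-1)}\bigr)\quad(l\ge1).$$
Then $\lambda_0v_f=1$ and $\lambda_lv_f=f^{(l-1)}$. By the third property, $\lambda_0,\dots,\lambda_s$ span $\mathbb F(X)^{d+1}$.

### 3.2 Tensor powers

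The following notion records degree bounds and agreement conditions together.

**Definition 2.** A *system* $\mathcal J$ of rank $r$ consists of integers $e_1,\dots,e_r\ge0$, called its degrees, and subspaces $H_1,\dots,H_n\subseteq\mathbb F^r$. A *section* is a vector $v\in\mathbb F[U]^r$ with $\deg v_b\le e_b$ for all $b$. It *agrees* at position $i$ if $v(u_i)\in H_i$. The *weight* of $\mathcal J$ is
$$w(\mathcal J)=\sum_be_b+\sum_i\dim H_i .$$

The product $\mathcal J\otimes\mathcal J'$ has degrees $e_b+e'_c$ and subspaces $H_i\otimes H_i'$. The empty product has rank $1$, degree $0$ and all subspaces equal to $\mathbb F$.

An *embedding* of $\mathcal J'$ in $\mathcal J$ is a matrix $M$ over $\mathbb F[U]$ with $\mathbb K$-independent columns, such that $\deg M_{bc}\le e_b-e'_c$ and $M(u_i)H'_i\subseteq H_i$. Given only $M$ and the degrees $e'_c$, the *induced* system has $H'_i=\{x:M(u_i)x\in H_i\}$. Compositions and tensor products of embeddings are embeddings.

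Let $\mathcal I$ be the system with degrees $0,e_1,\dots,e_d$ from Lemma 4 and subspaces
$$H_i^{\mathcal I}=\Bigl\{x\in\mathbb F^{d+1}:\ x_0(f_0-y_i)+\sum_bx_bh_b\equiv0 \pmod{(X-a_i)^m}\Bigr\}.$$
Since $p\ge m$, the section $v_f$ agrees at exactly the positions where $f$ does. Both the list size bound and the algorithm rest on the next lemma.

**Lemma 5.** *Let $D\ge0$, and suppose that $D\mu\le p$ or $p>k$. If a system $\mathcal J$ of rank $r\ge1$ embeds in $\mathcal I^{\otimes D}$, then*
$$w(\mathcal J)\le n+(r-1)\theta .$$

*Proof.* Let $M$ be the embedding. In this proof $e_b$ and $H_i$ refer to $\mathcal J$. Write $e(S)=\sum_{b\in S}e_b$, and let $\bar e$ be the sum of all the $e_b$. If $p>k$, all degrees of $\mathcal I$ are zero, so $M$ is constant and $\bar e=0$.

*A filtration.* For $\tau\in\{0,\dots,s\}^D$, let $|\tau|$ be the number of nonzero entries of $\tau$, and put
$$\lambda_\tau=(\lambda_{\tau_1}\otimes\dots\otimes\lambda_{\tau_D})M\in\mathbb F[X]^r .$$
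Entry $b$ of $\lambda_\tau$ has $X$-degree at most $|\tau|(k-1)-pe_b$.

Let $E_j$ be the $\mathbb F(X)$-span of the $\lambda_\tau$ with $|\tau|<j$. Since $\lambda_0,\dots,\lambda_s$ span $\mathbb F(X)^{d+1}$, the space $E_j$ is also spanned by the rows $(\xi_1\otimes\dots\otimes\xi_D)M$ in which every $\xi_a$ is a unit vector and fewer than $j$ of them differ from $\lambda_0$. These rows have entries in $\mathbb F[U]$. So the annihilator $W_j\subseteq\mathbb K^r$ of $E_j$ has dimension $r_j=r-\dim E_j$, and
$$\mathbb K^r=W_0\supseteq W_1\supseteq\dots\supseteq W_{D+1}=0 .$$
Put $c_j=r_j-r_{j+1}$, and note that $c_0\le1$.

Each module $W_j\cap\mathbb F[U]^r$ is a direct summand of the preceding one. Hence there is a matrix $B$, invertible over $\mathbb F[U]$, whose first $r_j$ columns span $W_j$ for every $j$. Call this submatrix $B_j$. If $p>k$, take $B$ constant. Define
$$\delta_j=\bar e+\max_{|S|=r_j}\bigl(\deg_U\det(B_j)_S-e(S)\bigr),\qquad
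\iota_{j,i}=\dim\{x\in\mathbb F^{r_j}:B_j(u_i)x\in H_i\},$$
where $(B_j)_S$ consists of the rows in $S$. Let $\iota_j=\sum_i\iota_{j,i}$. Then
$$\delta_j\ge0,\qquad\delta_0=0,\qquad\delta_{D+1}=\bar e,\qquad\iota_0=\sum_i\dim H_i,\qquad\iota_{D+1}=0 .$$

Fix $0\le j\le D$ and write $B_j=[\,B_{j+1}\mid C\,]$. Choose $c_j$ rows $\lambda_\tau$ with $|\tau|=j$ that form a basis of $E_{j+1}/E_j$, and let $\Lambda$ be the matrix with these rows. Then $\Lambda B_{j+1}=0$ and $\Delta=\det(\Lambda C)\ne0$.

*The degree of $\Delta$.* Let $S'$ attain the maximum defining $\delta_{j+1}$. Let $\Lambda^+$ consist of the unit rows indexed by $S'$, followed by $\Lambda$. The product $\Lambda^+B_j$ is block triangular, with determinant $\det(B_{j+1})_{S'}\cdot\Delta$. The minor of $\Lambda^+$ on a column set $S$ has $X$-degree at most $p\,e(S')+j(k-1)c_j-p\,e(S)$. The Cauchy-Binet formula therefore gives
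$$\deg_X\Delta\le j(k-1)c_j-p(\delta_{j+1}-\delta_j). \tag{6}$$
Taking $j=0$ shows that $\delta_1=0$.

*The zeros of $\Delta$.* Fix a position $i$. Put $\tilde\lambda_0=\lambda_0$ and $\tilde\lambda_l=\lambda_l-y_i^{(l-1)}\lambda_0$ for $1\le l\le s$, and form $\tilde\lambda_\tau$ from these as before.

For $x\in H_i^{\mathcal I}$ and $l\ge1$, the polynomial $\tilde\lambda_lx$ is the $(l-1)$st derivative of a multiple of $(X-a_i)^m$. It is therefore divisible by $(X-a_i)^\mu$. So when $|\tau|=j$, the row $\tilde\lambda_{\tau_1}\otimes\dots\otimes\tilde\lambda_{\tau_D}$ maps $(H_i^{\mathcal I})^{\otimes D}$ into multiples of $(X-a_i)^{j\mu}$.

Now let $x\in\mathbb F^{r_j}$ satisfy $B_j(u_i)x\in H_i$. The vector $MB_jx$ is congruent modulo $(X-a_i)^p$ to its value at $U=u_i$, which lies in $(H_i^{\mathcal I})^{\otimes D}$. Either $j\mu\le p$, or $p>k$ and this congruence is an equality. In both cases $\tilde\lambda_\tau B_jx$ is divisible by $(X-a_i)^{j\mu}$.

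Moreover $\tilde\lambda_\tau-\lambda_\tau$ lies in $E_j$, so it annihilates $B_j$. Writing $x''$ for the last $c_j$ coordinates of $x$, we obtain
$$\Lambda Cx''=\Lambda B_jx\equiv0\pmod{(X-a_i)^{j\mu}} .$$
The vectors $x''$ that arise form a subspace of $\mathbb F^{c_j}$ of dimension $\iota_{j,i}-\iota_{j+1,i}$. After a constant change of basis, that many columns of $\Lambda C$ are divisible by $(X-a_i)^{j\mu}$. So $\Delta$ has at least $j\mu(\iota_j-\iota_{j+1})$ zeros, counted with multiplicity. With (6), this gives
$$\iota_j-\iota_{j+1}+\omega_j(\delta_{j+1}-\delta_j)\le\theta c_j,\qquad \omega_j=\frac{p}{j\mu},\qquad 1\le j\le D. \tag{7}$$

*Summation.* If $p>k$ or $D=0$, all $\delta_j$ vanish. Otherwise $\omega_1>\dots>\omega_D\ge1$, and since $\delta_1=0$,
$$\sum_{j=1}^D\omega_j(\delta_{j+1}-\delta_j)=\omega_D\delta_{D+1}+\sum_{j=2}^D(\omega_{j-1}-\omega_j)\delta_j\ \ge\ \bar e .$$
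Add the inequalities (7) to the trivial bound $\iota_0-\iota_1\le nc_0$. The result is
$$w(\mathcal J)=\iota_0+\bar e\le nc_0+\theta(r-c_0)\le n+(r-1)\theta ,$$
where the last step uses $c_0\le1$ and $\theta<n$. □

### 3.3 Bounding the list size

If $p\ge s\mu$, one can apply Lemma 5 directly to the $s$th tensor powers of $s+1$ list elements. To reach the exact threshold (3), we use powers half as large and treat collinear points separately. The following fact is classical.

**Lemma 6.** *Take at most $2D+1$ distinct points of $\{1\}\times\mathbb K^d$, no $D+2$ of which are collinear. Their $D$th tensor powers are linearly independent.*

*Proof.* The case $D=0$ is trivial. Otherwise fix one point $v$, and group the others according to the line joining them to $v$. Each group has at most $D$ points. List the points group by group and deal them cyclically into $D$ boxes.

Each box receives at most two points, from different groups. So some linear form vanishes on the box but not at $v$. The tensor product of these $D$ forms is nonzero on $v^{\otimes D}$ and vanishes on the powers of all the other points. □

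**Lemma 7.** $|\mathcal L|\le s$.

*Proof.* Suppose we have $s+1$ distinct points $v_f$ with $f\in\mathcal L$. We show that $(s+1)t\le n+s\theta$, contradicting (2). Let $D_0=\lceil s/2\rceil$. By (3), Lemma 5 applies to every $D\le D_0$.

Suppose first that no $D_0+2$ of the points are collinear over $\mathbb K$. By Lemma 6, their $D_0$th powers are independent. Use them as the columns of $M$, with degrees $0$, and let $\mathcal J$ be the induced system. Its subspace $H_i$ contains the unit vector of each point that agrees at $i$. Thus $(s+1)t\le w(\mathcal J)\le n+s\theta$.

Otherwise, some line contains exactly $N\ge D_0+2$ of the points. Let $D=s+1-N<D_0$ be the number of remaining points. Fix one of our points $v_0$ on the line, and a direction vector $\eta\in\mathbb F[U]^{d+1}$ with coprime entries. Its zeroth entry is $0$. Put $\kappa=\min_b(e_b-\deg\eta_b)$, where the $e_b$ are the degrees of $\mathcal I$.

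Each of the $N$ points has the form $v_0+g\eta$ with $g\in\mathbb F[U]$ and $\deg g\le\kappa$. In particular $\kappa\ge0$. Call a position $i$ *flat* if $\eta(u_i)\in H_i^{\mathcal I}$, and let $z$ be the number of flat positions. The Observation, applied to $h=\sum_b\eta_bh_b$, gives (4).

Expand $(v_0+Z\eta)^{\otimes D}=\sum_{j=0}^DZ^jw_j$. Take as the columns of $M$ the vectors $w_j$, with degrees $j\kappa$, and the $D$th powers of the $D$ points off the line, with degrees $0$. Their span contains the powers of those $D$ points and of any $D+1$ of our points on the line. So by Lemma 6 the $2D+1$ columns are independent. Let $\mathcal J$ be the induced system, with subspaces $H_i$.

Suppose that $x_i$ points on the line and $o_i$ points off it agree at position $i$. The latter contribute $o_i$ unit vectors to $H_i$. There are three cases.

- If $x_i=0$, then $x_i+o_i\le\dim H_i$.
- If $x_i\ge1$ and $i$ is flat, then $v_0(u_i)$ and $\eta(u_i)$ both lie in $H_i^{\mathcal I}$. Hence $\dim H_i\ge D+1+o_i$, and $x_i+o_i\le\dim H_i+(N-D-1)$.
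- If $x_i\ge1$ and $i$ is not flat, then the agreeing points on the line share one value $\gamma=g(u_i)$, and $(1,\gamma,\dots,\gamma^D,0,\dots,0)\in H_i$. Hence $x_i+o_i\le\dim H_i+\binom{x_i}2$.

Two distinct polynomials $g$ coincide at no more than $\kappa$ points, so the terms $\binom{x_i}{2}$ in the third case total at most $\binom N2\kappa$. Summing over $i$ and using $N+D=s+1$ gives
$$\begin{aligned}
(s+1)t&\le w(\mathcal J)-\binom{D+1}2\kappa+(N-D-1)z+\binom N2\kappa\\
&=w(\mathcal J)+(N-D-1)\Bigl(z+\tfrac{s+1}2\kappa\Bigr).
\end{aligned}$$
By Lemma 5 and (4), this is at most $n+2D\theta+(N-D-1)\theta=n+s\theta$. □

### 3.4 Retrieving the list

Interpolation can shrink any system whose weight is small relative to its rank.

**Lemma 8.** *Let $\mathcal J$ have rank at most $m^2$ and degrees at most $mk$. A fast algorithm finds a system $\mathcal J'$ of rank $r'\ge0$ with $w(\mathcal J')\ge tr'$, and an embedding $M$ of $\mathcal J'$ in $\mathcal J$, with the following property. Every section of $\mathcal J$ with at least $t$ agreements equals $Mv'$ for a section $v'$ of $\mathcal J'$ with the same agreements.*

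*Proof.* Let $r$ be the rank of $\mathcal J$. If $w(\mathcal J)\ge tr$, stop. Otherwise, look for $\phi\in\mathbb F[U]^r$ with $\deg\phi_b<t-e_b$ and $\phi(u_i)\perp H_i$ for all $i$. There are at least $tr-\sum_be_b$ unknowns and only $\sum_i\dim H_i$ constraints, so Fact 1 finds a nonzero $\phi$.

If a section $v$ has at least $t$ agreements, then $\langle\phi,v\rangle$ has degree less than $t$ and at least $t$ roots, so it vanishes. Apply Fact 1 again, to the sections satisfying $\langle\phi,v\rangle=0$. The resulting generators and degrees induce a system of rank less than $r$ that retains all these sections and their agreements.

Repeat with the new system. There are at most $r$ rounds, and the largest degree never increases. □

**Lemma 9.** *Let $D\le s$, and suppose that $D\mu\le p$ or $p>k$. There is an embedding $M_D$ of a system of rank at most $s$ in $\mathcal I^{\otimes D}$, such that for each $f\in\mathcal L$,*
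$$v_f^{\otimes D}=M_Dx_f$$
*for some section $x_f$ with at least $t$ agreements. There is a fast algorithm that, given rows $\xi_1,\dots,\xi_D\in\mathbb F[X]^{d+1}$ of degree less than $k$, computes $(\xi_1\otimes\dots\otimes\xi_D)M_D$.*

*Proof.* Start with $\mathcal J_0=\mathcal I^{\otimes0}$ and $M_0=(1)$. Given $\mathcal J_{j-1}$, apply Lemma 8 to $\mathcal J_{j-1}\otimes\mathcal I$, which has rank at most $s^2$ and degrees at most $jk$. This gives $\mathcal J_j$ and an embedding $N_j$. Put $M_j=(M_{j-1}\otimes I)N_j$.

If $x$ is the section of $\mathcal J_{j-1}$ representing $f$, then $x\otimes v_f$ agrees wherever $f$ does. It is therefore retained in $\mathcal J_j$.

If $\mathcal J_j$ has rank $r\ge1$, Lemmas 5 and 8 give $tr\le n+(r-1)\theta$. By (2), this forces $r\le s$.

We store only the small matrices $N_j$. The required row is computed from them by the recursion
$$(\xi_1\otimes\dots\otimes\xi_j)M_j=\bigl(\bigl[(\xi_1\otimes\dots\otimes\xi_{j-1})M_{j-1}\bigr]\otimes\xi_j\bigr)N_j .\qquad\square$$

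It remains to recover $\mathcal L$ from $M_D$. In large characteristic we use the standard eigenvector method for solving polynomial systems. The received word takes the place of root finding, for which no suitable deterministic algorithm is known.

**Lemma 10.** *If $p>k$, there is a fast algorithm that computes $\mathcal L$.*

*Proof.* Apply Lemma 9 with $D=s$. All sections and embeddings are constant, and $v_f=(1,g)$ with $g\in\mathbb F^d$. Every monomial of degree at most $s$ in $g$ is a coordinate of $v_f^{\otimes s}$. Assign to each such monomial a corresponding row of $M_s$, and extend linearly. This gives a map $\Phi$ from polynomials $P(Z_1,\dots,Z_d)$ of degree at most $s$ to rows of length at most $s$, with $P(g)=\Phi(P)x_f$ for all $f\in\mathcal L$. If $\Phi(1)=0$, the list is empty.

Otherwise, start with $\mathcal B=\{1\}$. While some $P\in\mathcal B$ and some $b$ have $\Phi(Z_bP)\notin\operatorname{span}\Phi(\mathcal B)$, add $Z_bP$ to $\mathcal B$. At all times $|\mathcal B|\le s$ and the members of $\mathcal B$ have degree less than $|\mathcal B|$, so $\Phi(Z_bP)$ is defined.

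When the process stops, we obtain square matrices $T_1,\dots,T_d$ such that, for each list element, the nonzero vector $\beta(g)=(P(g))_{P\in\mathcal B}$ satisfies $T_b\,\beta(g)=g_b\,\beta(g)$.

Agreement at a position consists of $m$ affine equations $\ell(g)=0$. For each of these $nm$ equations put $T_\ell=\ell(T_1,\dots,T_d)$. Then
$$\mathbb F^{\mathcal B}=\ker T_\ell^{\,s}\oplus\operatorname{im}T_\ell^{\,s}.$$
The vector $\beta(g)$ lies in the first summand if $\ell(g)=0$, and in the second otherwise.

Start with the family of subspaces $\{\mathbb F^{\mathcal B}\}$. For each $\ell$ in turn, replace every member by its intersections with these two summands. Discard zero spaces, and record the branch taken. The sum of the members remains direct, so there are never more than $s$ of them. Each $\beta(g)$ stays in some member, whose record says which equations $g$ satisfies.

We end with at most $s$ possible agreement sets. For each one of size at least $t$, solve the corresponding linear equations for $g$. There is at most one solution, because $mt>k-1$. □

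**Lemma 11.** *If $p\le k$, there is a fast algorithm that computes $\mathcal L$.*

*Proof.* It suffices to find $\mathrm{poly}(s)$ candidates that include $\mathcal L$, since we can then check each one. Apply Lemma 9 with $D=\lceil s/2\rceil$. On the polynomials in $\mathbb F(X)[Y_1,Y_2]$ of total degree at most $D$, define a linear map by
$$\Phi(Y_1^aY_2^b)=\bigl(\lambda_1^{\otimes a}\otimes\lambda_2^{\otimes b}\otimes\lambda_0^{\otimes(D-a-b)}\bigr)M_D .$$
Then $\Gamma(f,f')=\Phi(\Gamma)x_f$ for all $f\in\mathcal L$. So every polynomial in $\mathcal P=\ker\Phi$ vanishes at $(f,f')$, and $\mathcal P$ has codimension at most $s\le2D$. Compute a basis of $\mathcal P$. All coefficients below have degree at most $k\cdot\mathrm{poly}(s)$ in $X$.

There are $2D+1$ monomials of degree at most $1$ in $Y_2$, so $\mathcal P$ contains a nonzero polynomial $P(Y_1)+Q(Y_1)Y_2$. If $Q=0$, find the roots of $P$ by Fact 2 and stop.

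Otherwise, add the roots of $Q$ to the candidates, and write $-P/Q=P_1/Q_1$ in lowest terms. Every remaining $f\in\mathcal L$ has $Q_1(f)\ne0$, and $(f,f')$ is a zero of the irreducible polynomial $\Gamma_1=Q_1Y_2-P_1$.

Suppose $\Gamma_1$ has total degree at least $2$. Its multiples of degree at most $D$ have codimension at least $\binom{D+2}2-\binom D2=2D+1$. So some basis element $\Gamma$ of $\mathcal P$ is not a multiple of $\Gamma_1$. Then $Q_1^D\,\Gamma(Y_1,P_1/Q_1)$ is a nonzero polynomial in $Y_1$ that has every remaining $f$ as a root, and Fact 2 applies.

Suppose instead that $\Gamma_1$ has total degree $1$. Then $\Gamma_1(f,f')=0$ is a first-order linear differential equation. By Lemma 4, either it has at most one solution of degree less than $k$, or these solutions are the polynomials $f_*+g(U)h$ with $\deg g\le\kappa$, where $h\ne0$ and $\deg h\le k-1-p\kappa$.

In the latter case we use Sudan's algorithm [22]. Let $z$ be as in the Observation. At each of the other $n-z$ positions, at most one value $\gamma_i$ of $g(u_i)$ gives agreement. Interpolate a nonzero polynomial
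$$S(U,Z)=\sum_{j=0}^sS_j(U)Z^j,\qquad\deg S_j<t-z-j\kappa,$$
through the points $(u_i,\gamma_i)$. This is possible because, by (2) and (4),
$$(s+1)(t-z)-\binom{s+1}2\kappa>n-z .$$
For each remaining list element, $S(U,g)$ has degree less than $t-z$ and at least $t-z$ roots. So $S(U,g)=0$, and Fact 2 finds $g$. □

Lemmas 7, 10 and 11 together prove our main result.

**Theorem 12 (Main).** *Let $1\le s\le m$. Consider $\mathrm{Der}^{(m)}_q[n,k]$ with arbitrary evaluation points, over a field of characteristic $p\ge m$, and suppose that*
$$p>k\qquad\text{or}\qquad p\ge\tfrac12(s+1)(m-s+1).$$
*For every received word, at most $s$ codewords differ from it in at most*
$$\frac{s}{s+1}\left(n-\frac{k}{m-s+1}\right)$$
*positions. A deterministic algorithm finds them in time $n\cdot\mathrm{poly}(m,\log q)$ if $p>k$, and in time $n\cdot\mathrm{poly}(m,p,\log q)$ if $p\le k$. In all cases the time is $\mathrm{poly}(n,m,\log q)$.*

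Take $s=\lceil2/\varepsilon\rceil$ and $m=\lceil3s/\varepsilon\rceil$. Then $m/\mu\le1+\varepsilon/2$, so the relative radius is at least $1-\frac1{s+1}-R\frac m\mu\ge1-R-\varepsilon$. This gives the following.

**Corollary 13.** *For every $\varepsilon\in(0,1)$ there are $m=O(1/\varepsilon^2)$ and $p_0=O(1/\varepsilon^3)$ with the following property. Every order-$m$ derivative code of rate $R$ in characteristic $p\ge p_0$ can be list decoded from a fraction $1-R-\varepsilon$ of errors with list size $\lceil2/\varepsilon\rceil$, deterministically and in time $\mathrm{poly}(n,1/\varepsilon,\log q)$. If $p>k$ or $p=\mathrm{poly}(1/\varepsilon)$, the time is $n\cdot\mathrm{poly}(1/\varepsilon,\log q)$.*

## 4 Some remarks

We close by showing that the bound on the characteristic is sharp, and by adapting the algorithm to folded Reed-Solomon codes.

### 4.1 The characteristic cannot be lowered

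The examples come from arrangements of lines in the variable $X^p$.

**Proposition 14.** *Let $1\le s\le m\le p<\frac12(s+1)(m-s+1)$, with $p$ prime. There are arbitrarily long order-$m$ derivative codes in characteristic $p$ with $s+1$ codewords within distance (1) of a single word.*

*Proof.* The hypothesis forces $s\ge2$. Let $\kappa\ge2$ be coprime to $p$. In a sufficiently large field, choose $b_0,\dots,b_s$ independent over $\mathbb F_p$, and set
$$f_j=b_jX^{p\kappa}-b_j^2,\qquad k=p\kappa+1 .$$
For each pair $j<l$, take as evaluation points the $\kappa$ distinct solutions of $a^{p\kappa}=b_j+b_l$. Give them the received symbol $(b_jb_l,0,\dots,0)$. Then $n=\kappa\binom{s+1}2$ and $m\le k<nm$.

All derivatives of $f_j$ vanish, so $f_j$ agrees in $s\kappa$ positions. Since $\kappa\bigl(\frac{s+1}2\mu-p\bigr)\ge1$, we have $sk/\mu\le n$. Hence
$$(s+1)\,s\kappa=2n\ge n+sk/\mu ,$$
which says that each $f_j$ is within distance (1). □

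Allowing a constant factor more in the list size does not change the order of the threshold. To see this, we use Elekes's grid of points and lines [8].

**Proposition 15.** *There is an absolute constant $c>0$ such that the following holds whenever $1/\varepsilon\le m\le p\le cm/\varepsilon$ and $p$ is prime. There are arbitrarily long order-$m$ derivative codes in characteristic $p$, of rate $R\in[\frac12,\frac12+2\varepsilon]$, with at least $cm/(p\varepsilon^2)$ codewords in a ball of relative radius $1-R-\varepsilon$.*

*Proof.* Put $a=\lceil2(p+1)/m\rceil\le5p/m$ and $r=\lfloor1/(8a\varepsilon)\rfloor$. For small $c$ we have $r\ge1$, so $\varepsilon'=1/(8ar)$ lies in $[\varepsilon,2\varepsilon]$. Also $2ar\le p$.

Consider the grid $\{0,\dots,a-1\}\times\{0,\dots,2ar-1\}\subseteq\mathbb F_p^2$. Each of the $ar^2$ lines $y=\alpha x+\beta$ with $0\le\alpha<r$ and $0\le\beta<ar$ contains $a$ grid points. Choose $\xi$ of degree at least $3$ over $\mathbb F_p$. The coordinate $u=x+\xi y+\xi^2$ takes distinct nonzero values on the grid, and each line becomes $y=g(u)$ with $\deg g\le1$.

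Let $\kappa$ be coprime to $p$. For each grid point, use as evaluation points the $\kappa$ values of $X$ with $X^{p\kappa}=u$. This gives $n_1=2a^2r\kappa$ points. Add $n_1$ further points, and let $h$ be the product of $(X-a_i)^m$ over these further points. The received word is the encoding of $yh$ at the points above $(x,y)$, and zero at the further points.

Take $n=2n_1$ and $k=mn_1+p\kappa+1$, so that $\frac12\le R\le\frac12+\varepsilon'$. Each polynomial $g(X^{p\kappa})h$ agrees in at least $n_1+a\kappa=(\frac12+2\varepsilon')n\ge(R+\varepsilon)n$ positions. There are $ar^2=\Omega(m/(p\varepsilon^2))$ of these polynomials. □

So for $m$ at least as large as in Corollary 13, list size $O(1/\varepsilon)$ at all rates and on all evaluation sets requires $p=\Omega(m/\varepsilon)$. Theorem 12 shows that this order suffices.

### 4.2 Folded Reed-Solomon codes

Let $\gamma$ be a primitive element of $\mathbb F$, and suppose that the $nm$ points $a_i\gamma^j$, $0\le j<m$, are distinct and that $k<nm$. The folded Reed-Solomon code [13] has $i$th symbol $(f(a_i\gamma^j))_{0\le j<m}$.

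**Theorem 16.** *In any characteristic, and for every $1\le s\le m$, this code can be list decoded to radius (1) deterministically in time $n\cdot\mathrm{poly}(m,\log q)$.*

*Proof.* Follow the case $p>k$, with all degrees $e_b$ equal to zero and with any distinct elements as the $u_i$. Replace $f^{(l-1)}$ by $f(\gamma^{l-1}X)$, and replace $(X-a_i)^\nu$ by $\pi_{i,\nu}=\prod_{j<\nu}(X-a_i\gamma^j)$ for $\nu=m,\mu$.

If $\pi_{i,m}$ divides a polynomial $\psi$, then $\pi_{i,\mu}$ divides $\psi(\gamma^{l-1}X)$ for $1\le l\le s$. The polynomials $\pi_{i,\mu}$ are pairwise coprime and have degree $\mu$. These are the only local facts used in Lemmas 3 and 5, where $(X-a_i)^{j\mu}$ becomes $\pi_{i,\mu}^{\,j}$.

In place of Lemma 4, we use two known results. By [11], the solutions of degree less than $k$ of the resulting functional equation form an affine space of dimension $d\le s-1$, and a basis can be computed deterministically in $\mathrm{poly}(s)\,\tilde O(nm)$ operations. By the folded Wronskian criterion [12], if $h_1,\dots,h_d$ have degree less than $k$ and are independent over $\mathbb F$, then $\det(h_b(\gamma^{l-1}X))_{1\le l,b\le d}\ne0$. So $\lambda_0,\dots,\lambda_s$ again span $\mathbb F(X)^{d+1}$.

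Lemmas 8, 9 and 10 now apply unchanged. □

### 4.3 What remains open

We have not reduced the order $m\approx1/\varepsilon^2$ in Corollary 13, and we do not know whether $m=O(1/\varepsilon)$ suffices for list size $O(1/\varepsilon)$. Some lower bound on $m$ is needed, since for $m=1$ the lists can be unbounded at a constant gap from capacity, even over prime fields [2]. We also do not know the true list size below our threshold on $p$. Propositions 14 and 15 show that it is larger there, but leave open how far below the threshold it stays bounded.
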